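\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{propos}[thm]{Proposition}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cC{{\cal C}}
\def\cF{{\cal F}}
\def\cN{{\cal N}}
\def\cW{{\cal W}}
\def\eps{\varepsilon}
\def\om{\omega}
\def\La{\Lambda}
\def\QED{\hfill$\square$\vskip 3mm}

\begin{document}

\title{\Large THE BROWNIAN NET IN SUPERCRITICAL ORIENTED\\ PERCOLATION, WITH OR WITHOUT PLANARITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study supercritical oriented percolation on $\Z^2$, either the usual bond model or the site model with an arbitrary finite set of steps. To each horizontal half-line we attach the right boundary of the infinite open paths that leave it. We let the configuration vary freely between the coupled configurations at $p-c\eps$ and $p+c\eps$, and show that the set of all boundaries obtained in this way converges to the Brownian net. We also show that the boundaries of a single configuration converge to the Brownian web, which was known only in the planar case. The main tool is a substitute for planarity that holds for all the intermediate configurations at once.
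\end{abstract}

\section{Introduction and statement of the results.}

Fix a finite set $\Sigma\subset\Z$ whose differences generate $\Z$, and put $R=\max_{a\in\Sigma}|a|$. Our graph has vertex set $\Z^2$ and an oriented edge from $(x,n)$ to $(x+a,n+1)$ for each $a\in\Sigma$. The second coordinate is the {\em level}, and $o=(0,0)$. We treat two models.
\begin{description}
\item[(A)] {\em Bond percolation with $\Sigma=\{0,1\}$.} The edges carry independent labels, uniform on $[0,1]$. Up to a linear map this is the usual oriented square lattice.
\item[(B)] {\em Site percolation with any $\Sigma$.} The vertices carry independent uniform labels, and each edge takes the label of its head.
\end{description}
In case (B) the graph need not be planar or symmetric, and two open paths can cross without sharing a vertex.

A {\em configuration} $\om$ is a set of edges, which are called open. Let $\om_q$ be the set of edges with label at most $q$. We write $z\to w$ if an open oriented path leads from $z$ to $w$. A vertex is a {\em percolation point} if an infinite open path starts there. Let $\theta(q)$ be the probability that $o$ is a percolation point of $\om_q$, and let $p_c=\inf\{q:\theta(q)>0\}$. Throughout, $p\in(p_c,1)$ is fixed.

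For $z=(x,s)$ and $n\ge s$, define
$$\xi^z_n=\{y:(x',s)\to(y,n)\mbox{ for some }x'\le x\},\qquad r^z_n=\max\xi^z_n,$$
$$\gamma^z_n=\max\{y\in\xi^z_n:(y,n)\mbox{ is a percolation point}\}.$$
We append $[\om]$ when the configuration has to be named, and interpolate linearly between levels. We call $r^z$ the {\em right edge} and $\gamma^z$ the {\em right-most path} from $z$. For $\Sigma=\{0,1\}$, $\gamma^z$ is the right-most infinite open path leaving the half-line. In general it is the right boundary of the union of these paths. A percolation point has a percolating child, and every vertex that reaches it is a percolation point, so
\begin{equation}\label{lip}
|\gamma^z_{n+1}-\gamma^z_n|\le R.
\end{equation}
Let $\Gamma(\om)=\{\gamma^z[\om]:z\in\Z^2\}$.

For $q>p_c$ the right edge of $\om_q$ has a speed $\alpha(q)$ and an asymptotic variance $\sigma(q)^2>0$, and $\alpha$ is continuously differentiable with $\alpha'\ge1$ (Proposition~\ref{clt}). Write $\sigma=\sigma(p)$, and define
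$$\Theta_\eps(x,n)=\Big(\frac{\eps(x-\alpha(p)n)}{\sigma},\ \eps^2n\Big).$$
We use the path space $(\Pi,d)$ of \cite[Section 1.2]{SuS}, in which convergence means convergence of the starting times together with locally uniform convergence. Compact subsets of $\Pi$ carry the Hausdorff metric. For a set $K$ of paths, $\Theta_\eps K$ denotes the closure of its image in $\Pi$. It is compact when the paths satisfy (\ref{lip}).

We recall the limit objects from Sun and Swart \cite{SuS}. From each $z\in\Q^2$ start a {\em left} and a {\em right} Brownian motion, with drifts $-1$ and $+1$. These paths move independently while they are apart. Two paths of the same type coalesce when they meet. A left path stays weakly to the left of a right path once they have met. The closures $\cW^{\rm l}$ and $\cW^{\rm r}$ of the two families form the {\em left-right Brownian web}. The {\em Brownian net} $\cN$ is the closure of the set of finite concatenations of these countably many paths at crossing times. With a single type and no drift, the closure of the family is the {\em Brownian web} $\cW$ of \cite{FINR}.

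Our main result describes everything that can happen to the right-most paths when the configuration is changed, in an arbitrary way, within a parameter window of width of order $\eps$. Put
\begin{equation}\label{ppm}
p^\pm=p\pm\frac{\sigma\eps}{\alpha'(p)},\qquad \om^\pm=\om_{p^\pm}.
\end{equation}
Call $\om$ {\em intermediate} if $\om^-\subset\om\subset\om^+$, and let
$$\cN_\eps=\bigcup_{\om\ {\rm intermediate}}\Gamma(\om).$$
Events that quantify over $\om$ are analytic or co-analytic, so we work on the completed probability space.

\begin{thm}\label{net}
In cases {\rm(A)} and {\rm(B)}, for every $p\in(p_c,1)$,
$$\big(\Theta_\eps\Gamma(\om^-),\,\Theta_\eps\Gamma(\om^+),\,\Theta_\eps\cN_\eps\big)\Longrightarrow(\cW^{\rm l},\cW^{\rm r},\cN)\qquad\mbox{as }\eps\to0.$$
\end{thm}

The same proof, with the window closed, gives the scaling limit of one configuration.

\begin{thm}\label{web}
In cases {\rm(A)} and {\rm(B)}, for every $p\in(p_c,1)$, $\Theta_\eps\Gamma(\om_p)\Longrightarrow\cW$ as $\eps\to0$.
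\end{thm}

A box of macroscopic size contains of order $\eps^{-2}$ edges whose states are left free. In spite of this, the right-most paths can be brought to only a discrete set of macroscopic positions. Let $\Phi$ be the standard normal distribution function.

\begin{corol}\label{points}
For $t>0$, the set of positions at time $t$ of the paths in $\Theta_\eps\cN_\eps$ that start at or before time $0$ converges in law, as a compact subset of $[-\infty,\infty]$. The limit is locally finite in $\R$ and has intensity $e^{-t}/\sqrt{\pi t}+2\Phi(\sqrt{2t})$.
\end{corol}

In case (A), Kuczek \cite{K} proved the central limit theorem for the right edge. Wu and Zhang \cite{WZ} showed that the right-most paths coalesce and asked whether they converge to the Brownian web. Sarkar and Sun \cite{SaS} proved this, so Theorem~\ref{web} in case (A) is theirs. The closest work to ours is that of Schertzer and Sun \cite{ScS}, who proved the convergence of the first two coordinates in Theorem~\ref{net} in case (A). All of these arguments use planarity. Without it, Mountford and Sweet \cite{MS} obtained the central limit theorem for a single edge of the finite-range contact process, and Hartarsky and Szab\'o \cite{HS} obtained exponential estimates and a shape theorem for model (B).

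To our knowledge, the convergence of $\cN_\eps$ is new even in case (A), and all the statements above are new for non-planar graphs. The convergence of the two extreme webs does not by itself control $\cN_\eps$. For instance, a path that runs along a dual path of the Brownian web crosses no path of the web, and yet does not belong to it. The net has been obtained before from branching-coalescing random walks \cite{SuS,SSY}, from the spatial $\La$-Fleming--Viot process \cite{EFS} and from a drainage network \cite{RS}. In those models the branches are part of the definition of the paths. Here a path is a function of the whole infinite future of $\om$, and it has to be controlled for all intermediate $\om$ simultaneously.

In Section 2 we show that a percolation point screens off a half-line that ends a little to its left, in every intermediate configuration. In Section 3 we find the limit of finitely many right edges, and prove that nearby half-lines coalesce exactly, again in every intermediate configuration. In Section 4 we use this for anti-oriented paths to bound $\cN_\eps$ from above. Confining right-most paths by extremal anti-oriented ones is a technique of \cite{WZ}, and enclosing the limit between the hopping and wedge constructions is the method of \cite{SuS}. We restrict the bond model to $\Sigma=\{0,1\}$ only because Proposition~\ref{input} is quoted for that case. The proofs apply to any $\Sigma$ for which it holds.

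\section{Dominant points, break points and a CLT.}

Fix $p_c<p_0<p<p_1<1$ and let $J=[p_0,p_1]$. Positive constants $C$ and $c$ may change from line to line, and are uniform over parameters in $J$. Let $\cF_n$ be generated by the labels of the edges below level $n$. A vertex is an {\em anti-percolation point} if an infinite open path ends there. We take two estimates from the literature.

\begin{propos}\label{input}
There is a non-empty open interval $I\subset(-R,R)$ such that the following hold in $\om_{p_0}$.
\begin{description}
\item[\it(i)] The probability that $o$ starts an open path of length $n$ but is not a percolation point is at most $Ce^{-cn}$. The same holds for anti-oriented paths.
\item[\it(ii)] If $x/n\in I$, the probability that $o$ is a percolation point, $(x,n)$ is an anti-percolation point and $o\nrightarrow(x,n)$ is at most $Ce^{-cn}$.
\end{description}
\end{propos}

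In case (B) these are contained in \cite[Theorems 4.3 and 4.7]{HS}; see Section 3.1 there for anti-oriented paths. In case (A), (i) is in \cite[Section 12]{D}. Item (ii) follows from the large deviation bound for the edges in \cite[Section 11]{D}, since by planarity $o$ reaches every anti-percolation point between the two edges of its cluster.

Rotating the plane by $180^\circ$ and reversing the edges maps our graph to itself. We call this {\em reflection}. It preserves model (A), and turns (B) into the model in which an edge takes the label of its tail. Proposition~\ref{input} is invariant under reflection. Everything in Sections 2 and 3 is proved for the reflected models too, and so applies to anti-oriented paths.

\begin{lemma}\label{restart}
{\it(i)} For $q\in J$, the probability that, in $\om_q$, the origin starts a path of length $k$ but reaches no percolation point of $\om_{p_0}$ at a level $\le k$ is at most $Ce^{-ck}$.

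{\it(ii)} The probability that $m$ given consecutive vertices of a level include no percolation point of $\om_{p_0}$ is at most $Ce^{-c\sqrt m}$.
\end{lemma}

{\bf Proof.} (i) Follow the $\om_{p_0}$-cluster of $o$. If it dies at some level, start again from the right-most vertex of that level in the $\om_q$-cluster of $o$, if there is one. Each trial lasts forever with probability $\theta(p_0)$, and otherwise its length has an exponential tail. So the total length of the failed trials has an exponential tail.

(ii) Choose $c\sqrt m$ of the vertices, at mutual distances at least $3R\lceil\sqrt m\rceil$. They start open paths of length $\lceil\sqrt m\rceil$ independently, each with probability at least $\theta(p_0)$. Now use Proposition~\ref{input}(i). \QED

Let $\zeta^z_n=\{y:z\to(y,n)\}$ and $\rho^z_n=\max\zeta^z_n$, with $\max\emptyset=-\infty$. Fix $\beta$ and $\kappa\in(0,1)$ with $[\beta,\beta+2\kappa]\subset I$. For the moment let $p^-\le p^+$ be any two points of $J$, let $\Delta=p^+-p^-$, and fix a horizon $N\le\infty$. We say that $z=(x,s)$ is {\em $m$-dominant} if it is a percolation point of $\om^-$ and, in every intermediate configuration,
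\begin{equation}\label{dom}
\xi^{(x-m,s)}_n\setminus\zeta^z_n\subset\big(-\infty,\ \rho^z_n-\kappa(n-s)\big]\qquad\mbox{for }0\le n-s\le N.
\end{equation}
In particular $r^{(x-m,s)}_n\le\rho^z_n$ for these $n$. As in \cite{MS}, we obtain this by checking that nothing passes uncoupled through a window that moves along a ray.

\begin{lemma}\label{domlem}
There are events $E_n\in\cF_n$ such that
\begin{equation}\label{En}
\P\big(\zeta^o_n[\om^-]\ne\emptyset,\ E_n^c\big)\le Ce^{-n^c}+C\Delta^{20}n^2,
\end{equation}
and such that $o$ is $m$-dominant if it is a percolation point of $\om^-$ and $E_n$ occurs for all $m/(3R)\le n\le N$. Consequently
\begin{equation}\label{nondom}
\P(o\mbox{ is a percolation point of $\om^-$ but is not $m$-dominant})\le Ce^{-m^c}+C\Delta^{20}N^3,
\end{equation}
where the last term is absent if $\Delta=0$.
\end{lemma}

{\bf Proof.} Put $\ell=\lceil n^{1/20}\rceil$. Let $E_n$ be the event that
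\begin{description}
\item[\rm(a)] $\rho^o_n[\om^-]\ge(\beta+\kappa)n$, and
\item[\rm(b)] every $\om^+$-open path of length $\ell$ that ends in $[\beta n,\beta n+2R]\times\{n\}$ contains a vertex of the $\om^-$-cluster of $o$.
\end{description}
We first check dominance. Fix an intermediate $\om$. If $n<m/(3R)$, every point of $\xi^{(-m,0)}_n$ is at most $-m+Rn\le-2Rn\le\rho^o_n-\kappa n$. For larger $n$, take $y\in\xi^{(-m,0)}_n$ with $y\ge\beta n$, and an open path $(y_k,k)_{k\le n}$ from the half-line to $(y,n)$. Let $k$ be the first level with $y_k\ge\beta k$. Then $k\ge m/(2R)$ and $y_k\le\beta k+2R$. By (b) at level $k$, the path meets the cluster of $o$, so $y\in\zeta^o_n$. Together with (a), this gives (\ref{dom}).

We now prove (\ref{En}), for large $n$. The paths in (b) use at most $C\ell^2$ labels in all. The probability that $20$ or more of them lie in $(p^-,p^+]$ is at most $(C\Delta\ell^2)^{20}\le C\Delta^{20}n^2$. Otherwise, as a path uses no label twice, each $\om^+$-open path in (b) has an $\om^-$-open piece of length $k=\lfloor\ell/20\rfloor-1$. The last vertex $v$ of this piece is within $C\ell$ of $(\beta n,n)$.

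Suppose that $\zeta^o_n[\om^-]\ne\emptyset$. By Lemma~\ref{restart}, its reflection, Proposition~\ref{input}(ii) and union bounds, all of the following hold outside an event of probability $Ce^{-n^c}$.
\begin{enumerate}
\item In $\om^-$, the origin reaches a percolation point $z$ of $\om_{p_0}$ at a level $\le\ell$.
\item Each vertex within $C\ell$ of $(\beta n,n)$ that ends an $\om^-$-open path of length $k$ is reached in $\om^-$ from an anti-percolation point $z'$ of $\om_{p_0}$, at most $k$ levels below it.
\item The segment $[(\beta+\kappa)n,(\beta+2\kappa)n]\times\{n\}$ contains an anti-percolation point $z'$ of $\om_{p_0}$.
\item For all $z$ as in 1 and $z'$ as in 2 or 3, we have $z\to z'$ in $\om_{p_0}$.
\end{enumerate}
For item 4, note that there are polynomially many possible pairs, and that $z'-z=(x',n')$ has $n'\ge n/2$ and $x'/n'\in I$. Items 1, 3 and 4 give (a). Items 1, 2 and 4 give $o\to v$ in $\om^-$, which is (b). \QED

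Let $a=\max\Sigma$. For $z=(x,s)$, let $F_m(z)$ be the event that the edge from $z$ to $(x+a,s+1)$ is open, and that every head $(y,s+1)$ of an open edge with $|y-x-a|<m$ is the head of an open edge from $z$. It can be forced by making one label small and a bounded number of other labels large. So in each $\om_q$, $q\in J$,
\begin{equation}\label{fe}
\P(F_m(z))\ge c_m>0.
\end{equation}

Call $z$ a {\em break point} if $\rho^z=r^z$ at all levels from that of $z$ onwards. In the next proposition we work in $\om_q$ and write $r=r^o$. Let $0\le T_0<T_1<\cdots$ be the levels $n$ at which $(r_n,n)$ is a break point. The regeneration argument is Kuczek's \cite{K}, and the lower bound on $\alpha'$ is Durrett's \cite{D}.

\begin{propos}\label{clt}
The following hold uniformly in $q\in J$.
\begin{description}
\item[\it(i)] The pairs $(r_{T_k}-r_{T_{k-1}},T_k-T_{k-1})$, $k\ge1$, are independent copies of a pair $(U,V)$, and $\P(T_0>n)+\P(V>n)\le Ce^{-n^c}$.
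\item[\it(ii)] The function $\alpha=\E U/\E V$ is continuously differentiable in $q$, with $\alpha'\ge1$. The function $\sigma(q)^2=\E(U-\alpha V)^2/\E V$ is continuous and positive. Both are unchanged by reflection.
\item[\it(iii)] $\E|r_n-\alpha(q)n|\le C\sqrt n$. If $(q_\eps-p)/\eps\to\mu\sigma/\alpha'(p)$, then $\Theta_\eps r[\om_{q_\eps}]$ converges in law to a standard Brownian motion with drift $\mu$.
\end{description}
\end{propos}

{\bf Proof.} (i) Use Lemma~\ref{domlem} with $p^-=p^+=q$ and $N=\infty$. A trial at a stopping time $t$ goes as follows. Put $z=(r_t,t)$ and check $F_m(z)$. Then check, level by level, that the cluster of $z'=z+(a,1)$ is alive and that the translates to $z'$ of the events $E_n$, $n\ge m/(3R)$, occur. If no check fails, then $z'$ is $m$-dominant and $\xi^z_{t+1}\setminus\zeta^z_{t+1}\subset(-\infty,r_t+a-m]$, so $z$ is a break point. For a fixed large $m$ this has probability at least $c$, by (\ref{En}) and (\ref{fe}). The first failure is a stopping time, and we start the next trial there. By (\ref{En}) and Lemma~\ref{restart}(i), it occurs at level $t+n$ with probability at most $Ce^{-n^c}$. Thus, from any fixed level, the waiting time for a break point on $r$ has tail at most $Ce^{-n^c}$. Also, $o$ is a break point with probability at least $c$.

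If $z=(r_t,t)$, then $\zeta^z_n\subset\xi^o_n\subset\xi^z_n$ for $n\ge t$. So $r$ agrees with $r^z=\rho^z$ after a break point $z$. Suppose that $(r_n,n)$ is a break point and $t<n$. Then $z=(r_t,t)$ is a break point if and only if $\rho^z=r^z$ on $[t,n]$, because in that case both equal $r_n$ at level $n$ and follow $r^{(r_n,n)}$ afterwards. Hence the event that the first $k+1$ break points on $r$ are given vertices, the last being $(x,n)$, is the intersection of an event in $\cF_n$ with the independent event that $(x,n)$ is a break point. It follows that the increments are i.i.d., with the law of $(r_{T_1},T_1)$ given $T_0=0$. This proves (i). It also shows that
$$f_q(x,n):=\P(U=x,V=n)=\P(\om_q\in A_{x,n}),$$
where $A_{x,n}$ requires that $\rho^o=r$ on $[0,n]$, that $r_n=x$, and that for each $0<t<n$ the identity $\rho^{(r_t,t)}=r^{(r_t,t)}$ fails somewhere on $[t,n]$.

(iii) We have $|r_n-r_{T_k}|\le R(n-T_k)$ for $n\ge T_k$, and in particular $|U|\le RV$. For $n\le T_0$ we have $|r_n|\le|\gamma^o_0|+RT_0$, and $|\gamma^o_0|$ is controlled by Lemma~\ref{restart}(ii). So up to level $n$, the process $r_j-\alpha(q)j$ is a time-changed centered random walk with at most $n$ steps, plus an error whose maximum has mean at most $Cn^{1/4}$. Doob's inequality gives the first claim. Given (ii), the second follows from Donsker's theorem for triangular arrays and the law of large numbers for $T_k$, since all moments of $(U,V)$ are uniformly bounded.

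(ii) Up to a null set, $A_{x,n}$ depends on at most $Cn^2$ labels. Hence $f_q(x,n)$ is a polynomial in $q$ with $|\partial_qf_q|\le Cn^2f_q$. By (i), the moments of $(U,V)$ can be differentiated term by term, which gives the regularity.

The value $(U,V)=(a,1)$ has positive probability. If $\sigma(q)$ were zero we would therefore have $U=aV$ almost surely. Then an infinite path with all steps equal to $a$ would be open, which is impossible.

For a half-line or any subset $B\subset(-\infty,-1]$ of level $0$, write $r^B_n$ for the right-most point reached from $B$. Then
$$r_n^{B\cup\{0\}}-r_n^B=(\rho^o_n-r^B_n)^+\ge(\rho^o_n-r^{(-1,0)}_n)^+=r^o_n-r^{(-1,0)}_n$$
whenever $r^B_n$ is finite, and the right side has mean $1$. Now raise the parameter from $q$ to $q'$ in one layer of edges at a time. With probability $q'-q$, the change opens the edge with step $a$ from the current right-most point. This adds a point to the right of all those present before. So each of the first $n$ layers increases $\E r_n$ by at least $q'-q$, and $\alpha(q')-\alpha(q)\ge q'-q$.

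Finally, $r_n\ge y$ means that an open path joins $(-\infty,0]\times\{0\}$ to $[y,\infty)\times\{n\}$. Reflection maps this event to a translate of itself, so it preserves the law of $r_n$. \QED

From now on $p^-\le p\le p^+$ depend on $\eps$, and we assume only that
\begin{equation}\label{b}
\frac{p^\pm-p}{\eps}\longrightarrow\pm\frac{b\,\sigma}{\alpha'(p)},\qquad b\in\{0,1\},
\end{equation}
possibly along a sequence. Put
$$N=\eps^{-3},\qquad L=\lceil\eps^{-1/10}\rceil,\qquad\La=(2R+1)L.$$
Note that $\eps\La\to0$. Let $\Omega_\eps$ be the event that the following hold for every vertex $z=(x,s)$ with $|z|\le\eps^{-3}$.
\begin{description}
\item[\rm(G1)] Every $\om^+$-open path of length $L$ from $z$ contains a percolation point of $\om^-$.
\item[\rm(G2)] If $z$ is a percolation point of $\om^-$, it is $L$-dominant.
\item[\rm(G3)] The segment $[x-L,x]\times\{s\}$ contains a percolation point of $\om^-$.
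\end{description}
For a given $z$, each of these fails with probability at most $C\eps^{11}$. For (G2) and (G3), use (\ref{nondom}) and Lemma~\ref{restart}(ii). For (G1), outside an event of probability $(C\eps L^2)^{20}$ each such path has an $\om^-$-open piece of length $\lfloor L/20\rfloor-1$, and Lemma~\ref{restart}(i) applies at the first vertex of the piece. Hence $\P(\Omega_\eps)\to1$. Call a vertex {\em central} if its norm is at most $\eps^{-5/2}$.

\begin{lemma}\label{sand}
For small $\eps$, the following hold on $\Omega_\eps$ in every intermediate configuration. Let $z=(x,s)$ be any vertex and let $s\le t\le n\le\eps^{-5/2}$.
\begin{description}
\item[\it(i)] If $w=(y,t)$ is a central percolation point and $y\in\xi^z_t$, then $\rho^w_n\le\gamma^z_n+\La$.
\item[\it(ii)] If $z$ is central, then $\gamma^z_n\le r^z_n\le\gamma^z_n+\La$.
\item[\it(iii)] If $y=\gamma^z_t$ and $(y,t)$ is central, then $r^{(y-\La,t)}_n-\La\le\gamma^z_n\le r^{(y,t)}_n$.
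\item[\it(iv)] If $y=r^z_t$, and $z$ and $(\gamma^z_t,t)$ are central, then $r^{(y-2\La,t)}_n-\La\le r^z_n\le r^{(y,t)}_n$.
\end{description}
\end{lemma}

{\bf Proof.} By (\ref{lip}) and (G3), all vertices used below have norm at most $\eps^{-3}$.

(i) If $n-t<L$, both $\rho^w_n\le y+RL$ and $\gamma^z_n\ge y-RL$ hold. Otherwise, by (G1), the last $L$ steps of an open path from $w$ to $(\rho^w_n,n)$ contain a percolation point. So $\gamma^z_n\ge\rho^w_n-2RL$.

(ii) Argue as in (i), using $\gamma^z_s\ge x-L$ when $n-s<L$.

(iii) An open path from the half-line to $(\gamma^z_n,n)$ passes level $t$ at a percolation point, hence weakly to the left of $y$. This gives the upper bound. By (G1), an infinite open path from $(y,t)$ contains a percolation point $w=(y',t')$ of $\om^-$ with $t'\le t+L$. For $n\le t'$ we have $r^{(y-\La,t)}_n\le y-RL-L$, which is at most both $\gamma^z_n$ and $y'-L$. For $n\ge t'$, (G2) and the argument for (i) then give
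$$r^{(y-\La,t)}_n\le r^{(y'-L,t')}_n\le\rho^w_n\le\gamma^z_n+\La.$$

(iv) The upper bound is clear, and the lower bound follows from (ii) and (iii). \QED

In all our applications the vertices required to be central have norm $O(\eps^{-2})$, with probability tending to one. We will not repeat this.

\section{Joint limits and coalescence of right edges.}

Fix signs $\iota_1,\ldots,\iota_k\in\{-,+\}$ and vertices $z^\eps_i$ such that $\Theta_\eps z_i^\eps$ converges in $\R^2$. By Proposition~\ref{clt}(iii), the vector of paths $X^\eps_i=\Theta_\eps r^{z^\eps_i}[\om^{\iota_i}]$ is tight. As in \cite{ScS}, the sticky interaction in the limit is identified through ordering and co-adaptedness, with no computation of contact times.

\begin{propos}\label{fdd}
Every subsequential limit $(X_1,\ldots,X_k)$ has the following properties in its natural filtration.
\begin{description}
\item[\it(i)] $M_i(t)=X_i(t)-\iota_ibt$ is a Brownian motion.
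\item[\it(ii)] If $\iota_i\le\iota_j$ and $X_i(t)\le X_j(t)$, then $X_i\le X_j$ at all later times.
\item[\it(iii)] $d\langle M_i,M_j\rangle_t={\bf 1}\{X_i(t)=X_j(t)\}\,dt$.
\end{description}
\end{propos}

{\bf Proof.} (i) Let $y$ be the position of the $i$th edge at a level $t$. We call $r^{(y,t)}[\om^{\iota_i}]$ the restarted edge. Its increments are independent of $\cF_t$, whereas all the edges up to level $t$ are $\cF_t$-measurable. By translation invariance, the non-negative variable $r^{(y,t)}_n-r_n^{(y-2\La,t)}$ has mean $2\La$. So by Lemma~\ref{sand}(iv), at each fixed macroscopic time the edge and the restarted edge differ by $o(1/\eps)$ in probability. With Proposition~\ref{clt}(iii) this proves (i).

(ii) Let $D=X_i-X_j$. By Lemma~\ref{sand}(iv) and monotonicity in the configuration, if the $i$th edge is at least $2\La$ to the left of the $j$th, it never exceeds it later by more than $\La$. So once $D$ has been negative, it is never positive. By (i), $D$ is a continuous supermartingale. After its first zero, it therefore reaches $\eta>0$ before $-\delta<0$ with probability at most $\delta/(\eta+\delta)$. Letting $\delta\to0$ proves (ii).

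(iii) For a continuous semimartingale, $d\langle D\rangle$ gives no mass to $\{D=0\}$. This is (iii) on that set.

Now fix $\eta>0$, a time $t$ after both starting times, and a small $h>0$. Restart both edges at macroscopic time $t$ and run them until $t+h$. By Proposition~\ref{clt}(i), with probability tending to one each restarted edge has a break point in every $L$ consecutive levels. Each break point reaches the next one, and the last one reaches the endpoint of the edge. So this endpoint is reached from the half-line by an open path that stays within distance $C\La$ of the graph of the edge.

Consider for each edge the strip that $\Theta_\eps$ maps to the vertical strip of half-width $\eta$ around the restart point. Define a {\em confined} endpoint by allowing only open paths inside this strip. By the last paragraph, it equals the true endpoint if the rescaled restarted edge moves by less than $\eta/2$, apart from an event of vanishing probability. So the two differ with probability at most $Ce^{-c/h}+o(1)$, where the constants depend on $\eta$. If the rescaled restart points are more than $3\eta$ apart, the strips are disjoint, and the confined increments are conditionally independent given the past.

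Let $f(x)=(x\wedge1)\vee(-1)$. Let $Z$ be a continuous function of the paths up to time $t$, with $|Z|\le1$, that vanishes unless $|D(t)|>3\eta$. Write $\delta_hM=M(t+h)-M(t)$. As $\E f(\delta_hM_i)=0$, passing to the limit gives
$$\big|\E\big[Zf(\delta_hM_i)f(\delta_hM_j)\big]\big|\le Ce^{-c/h}.$$
By Gaussian tails the same bound holds without the truncation $f$. Write $d\langle M_i,M_j\rangle=v_t\,dt$, with $v$ adapted and $|v|\le1$. We have shown that $|\E[Z\int_t^{t+h}v_u\,du]|\le Ce^{-c/h}$. For almost every $t$, $h^{-1}\int_t^{t+h}v_u\,du\to v_t$ in $L^1$, and so $v_t=0$ on $\{|D(t)|>3\eta\}$. Let $\eta\to0$. \QED

\begin{lemma}\label{uniq}
If $b=1$, or if all signs are equal, properties {\it(i)--(iii)} determine the law of $(X_1,\ldots,X_k)$. Hence $(X^\eps_i)$ converges to left-right coalescing Brownian motions if $b=1$, and to coalescing Brownian motions if $p^-=p^+=p$.
\end{lemma}

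{\bf Proof.} The two systems named have these properties by construction \cite[Sections 2.1 and 2.2]{SuS}, so only uniqueness is needed. Conditioning at the successive starting times, we may assume that all paths start at time $0$. Identify paths of equal sign that have met. List the rest from left to right, putting $-$ before $+$ in a tie. Group a $-$ path with the next path if that is a $+$ path, and leave all other paths single. Let $\tau>0$ be the first time at which two different groups meet.

For a pair $X\le X'$ with martingale parts $M,M'$, put $Q_t=\int_0^t{\bf1}\{X<X'\}\,du$ and consider
$$\int{\bf1}\{X<X'\}\,dM,\qquad\int{\bf1}\{X<X'\}\,dM',\qquad\int{\bf1}\{X=X'\}\,dM=\int{\bf1}\{X=X'\}\,dM'.$$
Up to $\tau$, these martingales, taken over all pairs, and the martingale parts of the single paths are mutually orthogonal. By Knight's theorem \cite[Chapter V]{RY} they are time changes of independent Brownian motions. Write the three displayed ones as $B(Q_t)$, $B'(Q_t)$ and $B''(t-Q_t)$, and put
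$$Y(u)=X'(0)-X(0)+B'(u)-B(u)+2u.$$
Then $X'(t)-X(t)=Y(Q_t)+2(t-Q_t)\ge0$, and $t-Q_t$ grows only when $X=X'$. Skorokhod's lemma gives $2(t-Q_t)=\max_{u\le Q_t}(-Y(u))^+$. This equation determines $Q_t$ from $Y$. So $\tau$ and the paths up to $\tau$ are fixed functions of the independent Brownian motions.

At time $\tau$, either two paths of equal sign coalesce, or a $+$ path meets a $-$ path on its right, and by (ii) their order in the list is reversed for good. This can happen only a bounded number of times. The conditional law after $\tau$ again satisfies (i)--(iii), so induction completes the proof. \QED

Lemma~\ref{uniq} says only that edges which meet stay within $o(1/\eps)$ of each other. We need an exact form of coalescence, valid for all intermediate configurations. For integers $g,T\ge1$, let $\cC(g,T)$ be the event that in every intermediate configuration
\begin{equation}\label{C}
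\xi^{(g,0)}_n\setminus\xi^o_n\subset\big(-\infty,\ r^o_n-\kappa(n-T)\big]\qquad\mbox{for }T\le n\le N.
\end{equation}
Put $u(g,T)=1-\P(\cC(g,T))$. It is non-decreasing in $g$ and non-increasing in $T$.

\begin{propos}\label{coal}
For every $\eta>0$ there is $A<\infty$ such that, for all small $\eps$ and all $g,T\ge1$,
$$u(g,T)\le\eta+Ag^{1/2}\big(T^{-1/4}+\eps^{1/2}\big).$$
\end{propos}

{\bf Proof.} {\it Step 1: for fixed $g$ and $\eta$, there is $T_*$ with $u(g,T_*)\le\eta$ for all small $\eps$.}
Work first in $\om_p$. Given $m$, call the level $n$ {\em good} if $\xi^{(g,0)}_n\setminus\xi^o_n\subset(-\infty,r^o_n-m]$. The gap $r^{(g,0)}_n-r^o_n$ is non-negative with mean $g$, so its lower limit is finite by Fatou's lemma. If the gap at level $n$ is less than $m'$, where $m'\ge m$, and $F_{m'}((r^o_n,n))$ occurs, then $n+1$ is good. By (\ref{fe}) and the conditional Borel--Cantelli lemma, there are almost surely infinitely many good levels.

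Let $\tau_1$ be the first good level. Put $z_j=(r^o_{\tau_j},\tau_j)$, and let $\tau_{j+1}$ be the first good level after the cluster of $z_j$ has died. Choose $j_*$ with $(1-\theta(p))^{j_*}<\eta/4$. Then choose $m$ so that $j_*$ times the first term of (\ref{nondom}) is less than $\eta/4$. Finally choose $T_*$ so that, with probability at least $1-\eta/2$, some $z_j$ with $j\le j_*$ and $\tau_j\le T_*$ is a percolation point.

As $\eps\to0$, all intermediate configurations agree with $\om_p$ in any fixed box, with probability tending to one. Hence, apart from an event of vanishing probability, $\tau_j$ is good with the same $z_j$ in all of them. By Lemma~\ref{restart}(i), we may also assume that $z_j$ is a percolation point of $\om^-$. By the strong Markov property and (\ref{nondom}), it is then $m$-dominant outside an event of probability $\eta/4+o(1)$. For $n\ge\tau_j$, the set $\xi^{(g,0)}_n\setminus\xi^o_n$ is contained in $\xi_n^{z_j-(m,0)}\setminus\zeta^{z_j}_n$. So (\ref{dom}) gives $\cC(g,T_*)$.

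{\it Step 2: a recursion.} Let $m=\lceil\sqrt g\,\rceil$ and
$$x^-=r^o_{g^2}[\om^-],\qquad x^+=r^{(g,0)}_{g^2}[\om^+],\qquad G=x^+-x^-+2m.$$
We claim that there are $g_0<\infty$ and $\delta,\lambda\in(0,1)$ such that, for $g_0\le g\le\delta/\eps$ and $T>g^2$,
\begin{equation}\label{rec}
u(g,T)\le\E\,u(G,T-g^2)+\frac1g,\qquad\E\,G^{1/2}\le\lambda g^{1/2},\qquad\E\,\frac1G\ge\frac2g.
\end{equation}

Suppose that $r^o[\om^-]$ has a break point at a level in $[g^2-m/(2R),g^2]$. Then an infinite path from it passes a percolation point $z=(y,g^2)$ of $\om^-$, with $y\in\xi^o_{g^2}[\om^-]\cap[x^--m,x^-]$. By Proposition~\ref{clt}(i) and (\ref{nondom}), such a $z$ exists and is $m$-dominant outside an event of probability
$$Cg^2e^{-g^c}+C(m+1)\big(e^{-m^c}+\eps^{11}\big),$$
which is at most $1/g$ if $g_0$ is large. Suppose also that the translate of $\cC(G,T-g^2)$ to $w=(x^--2m,g^2)$ occurs. Given $\cF_{g^2}$, this fails with probability $u(G,T-g^2)$.

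Fix an intermediate configuration and $T\le n\le N$. Dominance gives $r^w_n\le\rho^z_n\le r^o_n$. A point of $\xi^{(g,0)}_n\setminus\xi^o_n$ lies in $\xi_n^{(x^+,g^2)}$ but not in $\zeta^z_n$. If it lies in $\xi^w_n$, it is at most $\rho^z_n-\kappa(n-g^2)$ by (\ref{dom}). If not, it is at most $r^w_n-\kappa(n-T)$ by the translated event. So $\cC(g,T)$ occurs, and the first inequality of (\ref{rec}) follows.

For the other two, consider any sequence with $g\to\infty$ and $\eps g\to0$. Then (\ref{b}) holds with $1/g$ in place of $\eps$ and with $b=0$. By Proposition~\ref{fdd}, $G/g$ converges in law to the value $Y$ at time $1$ of a Brownian motion of variance $2\sigma^2$, started at $1$ and absorbed at $0$. By Proposition~\ref{clt}, $\E G\le Cg$. Hence $\E(G/g)^{1/2}\to\E Y^{1/2}$, which is less than $1$ because $\E Y=1$ and $Y$ is not constant. Also $\E(g/G)\to\infty$, because $\P(Y=0)>0$. This proves (\ref{rec}) for any $\lambda\in(\E Y^{1/2},1)$.

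{\it Step 3: induction on $T$.} Increase $g_0$ so that $g_0^{-1/2}\le\eta$. Take $T_*$ from Step 1 for $g=g_0$, and take $K\ge2$ with $\lambda(1-1/K)^{-1/4}\le1$. Let $A=\max\{T_*^{1/4},K^{1/4},\delta^{-1/2}\}$. We show that
\begin{equation}\label{ind}
u(g,T)\le\eta+\Big(g_0^{-1/2}-\frac1g\Big)+Ag^{1/2}\big(T^{-1/4}+\eps^{1/2}\big)\qquad\mbox{for all }g\ge g_0^{1/2}.
\end{equation}
The right side is at least $1$ if $T<T_*$, if $T<Kg^2$, or if $g>\delta/\eps$. If $g\le g_0$ and $T\ge T_*$, Step 1 applies. In the remaining case (\ref{rec}) applies. Since $G\ge2m\ge g_0^{1/2}$, we may bound $u(G,T-g^2)$ by the induction hypothesis. This gives
$$u(g,T)\le\eta+g_0^{-1/2}-\frac2g+A\lambda g^{1/2}\big((T-g^2)^{-1/4}+\eps^{1/2}\big)+\frac1g,$$
which implies (\ref{ind}) by the choice of $K$. Smaller values of $g$ are covered by monotonicity, after enlarging $A$. We obtain the proposition with $2\eta$ in place of $\eta$. \QED

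\section{Proof of Theorems~\ref{net} and~\ref{web}.}

We take $p^\pm$ as in (\ref{ppm}) for Theorem~\ref{net}, and $p^\pm=p$ for Theorem~\ref{web}. For $w=(y,t)$ and $n\le t$, define
$$\hat\xi^w_n=\{x:(x,n)\to(y',t)\mbox{ for some }y'\ge y\},\qquad\hat r^w_n=\min\hat\xi^w_n.$$
These {\em dual edges} are the reflections of right edges, and
\begin{equation}\label{dual}
r^{(x,n)}_t\ge y\quad\Longleftrightarrow\quad\hat r^{(y,t)}_n\le x.
\end{equation}
Let $\hat\Omega_\eps$ be the reflection of $\Omega_\eps$. Let $\hat\cC(y,t;g,T)$ be the event that in every intermediate configuration
$$\hat\xi^{(y,t)}_{t-k}\setminus\hat\xi^{(y+g,t)}_{t-k}\subset\big[\hat r^{(y+g,t)}_{t-k}+\kappa(k-T),\ \infty\big)\qquad\mbox{for }T\le k\le N.$$
It depends only on the edges below level $t$, and its probability is bounded by Proposition~\ref{coal}. On this event, old right-most paths cannot visit a whole interval.

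\begin{lemma}\label{block}
Let $y,t,g,T$ be $O(\eps^{-2})$, with $\kappa T>\La$. On $\Omega_\eps\cap\hat\cC(y,t;g,T)$, no path $\gamma\in\cN_\eps$ that starts at or below level $t-2T$ satisfies $y\le\gamma_t<y+g-\La$.
\end{lemma}

{\bf Proof.} Suppose that $\gamma=\gamma^z[\om]$ does, and work in $\om$. Put $n=t-2T$ and $\hat r=\hat r^{(y+g,t)}_n$. By Lemma~\ref{sand}(iii), $r_t^{(\gamma_n-\La,n)}\le\gamma_t+\La<y+g$. So $\gamma_n<\hat r+\La$ by (\ref{dual}).

An open path from the half-line of $z$ to $(\gamma_t,t)$ passes level $n$ at a percolation point $w=(x,n)$. We have $x\in\hat\xi^{(y,t)}_n$ and $x\le\gamma_n<\hat r+\kappa T$. The event $\hat\cC$ therefore forces $x\in\hat\xi_n^{(y+g,t)}$, that is, $\rho^w_t\ge y+g$. Lemma~\ref{sand}(i) now gives $\gamma_t\ge y+g-\La$, a contradiction. \QED

We recall the dual description of the limits \cite[Theorems 1.9 and 1.10, and (1.22)]{SuS}. The dual left-right web $(\hat\cW^{\rm l},\hat\cW^{\rm r})$ consists of backward paths, and has the law of $(\cW^{\rm l},\cW^{\rm r})$ rotated by $180^\circ$. Let $\hat\pi_1,\hat\pi_2$ be backward paths with $\hat\pi_1(s)<\hat\pi_2(s)$ at the lower of their starting times $s$. Let $t_*\ge-\infty$ be the highest time below $s$ at which they meet. Their {\em wedge} is
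$$W=\{(x,t):t_*<t<s,\ \hat\pi_1(t)<x<\hat\pi_2(t)\}.$$
A path {\em enters $W$ from outside} if it is outside $\overline W$ at some time after its start and in $W$ at a later time. The net is the set of paths that enter from outside no wedge with $\hat\pi_1\in\hat\cW^{\rm r}$ and $\hat\pi_2\in\hat\cW^{\rm l}$. A Brownian web, with or without drift, is the set of paths that enter from outside no wedge formed by two of its own dual paths.

\vskip3mm
{\it Tightness.} Since $\Gamma(\om^\pm)\subset\cN_\eps$, it is enough to treat $\cN_\eps$. We use the criterion of \cite[Proposition B.1]{FINR}; see also \cite[Section 6]{SSS}. For $u,h>0$ and $(x_0,t_0)\in\R^2$, consider the event that some rescaled path meets $[x_0-u,x_0+u]\times[t_0,t_0+h]$ and then leaves $(x_0-2u,x_0+2u)$ by time $t_0+2h$. The criterion asks that, for each $u$, the upper limit as $\eps\to0$ of its largest probability over $(x_0,t_0)$ be $o(h)$. By translation invariance we may take $(x_0,t_0)$ within $O(\eps)$ of the origin.

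Start an edge $e^+$ of $\om^+$ and an edge $e^-$ of $\om^-$ at the last level before time $t_0$, at rescaled positions $x_0\pm3u/2$, up to rounding. On $\Omega_\eps$, Lemma~\ref{sand}(iii) and (iv) show that a path of $\cN_\eps$ that lies in $[e^-+2\La,e^+-2\La]$ at some level stays in $[e^--\La,e^++\La]$ afterwards. So the event forces one of the two rescaled edges to move by at least $u/4$ before time $t_0+2h$. In the limit this has probability at most $Ce^{-cu^2/h}$ for small $h$, which proves tightness.

\vskip3mm
For each point of $\Q^2$ choose vertices that converge to it after scaling, and take the edges and dual edges of $\om^-$ and $\om^+$ from these vertices. Pass to a subsequence along which these countably many rescaled paths converge jointly with the three sets in Theorem~\ref{net}. By Skorokhod's representation we may assume that the convergence is almost sure. Call the limits of the three sets $\Gamma^-_*$, $\Gamma^+_*$ and $\cN_*$.

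By Lemma~\ref{uniq}, the limits of the edges generate a left-right web $(\cW^{\rm l},\cW^{\rm r})$ and its net $\cN$. By reflection, the limits of the dual edges of $\om^-$ and $\om^+$ generate a dual left-right web $(\hat\cW^{\rm l},\hat\cW^{\rm r})$. We do not need to know that it is the dual of the former. In the setting of Theorem~\ref{web} there is one web $\cW$ and one dual web.

\vskip3mm
{\it The lower bound.} By Lemma~\ref{sand}(ii), each of the chosen edges has the same limit as the right-most path from its starting point. Hence $\cW^{\rm l}\subset\Gamma^-_*$ and $\cW^{\rm r}\subset\Gamma^+_*$, and likewise for $\cW$.

To prove $\cN\subset\cN_*$, fix chosen edges $e_1,\ldots,e_k$ with alternating signs $\iota_i$ and limits $\pi_i$, and fix a large $M$. A left and a right path have different drifts, so they agree on no interval. By Proposition~\ref{fdd}(ii), the only possible crossing time of $\pi_i$ and $\pi_{i+1}$ is thus their first meeting time $t_i$. Let $H$ be the event that $t_1<\cdots<t_{k-1}<M$. On $H$, let $\pi$ be the path that follows $\pi_1$ and switches to $\pi_{i+1}$ at time $t_i$. It suffices to show that $\pi\in\cN_*$ almost surely on $H$.

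Fix $\delta>0$. Let $\tau_0$ be the starting level of $e_1$. For $0<i<k$, let $\tau_i$ be the first level $\ge\tau_{i-1}$ at which $e_{i+1}$ is defined and is within rescaled distance $\delta$ of $e_i$. Truncate these levels at $\tau_k=\lfloor M/\eps^2\rfloor$. They are stopping times. Let $\om$ agree with $\om^{\iota_i}$ between levels $\tau_{i-1}$ and $\tau_i$, and with $\om^-$ elsewhere. Let $\gamma\in\cN_\eps$ be the right-most path of $\om$ from the starting point of $e_1$. We claim that for each $\eta>0$, if $\delta$ and then $\eps$ are small,
\begin{equation}\label{hop}
\P\big(\gamma\mbox{ is within rescaled distance $\eta$ of $e_i$ on $[\tau_{i-1},\tau_i]$ whenever }\tau_{i-1}<\tau_k\big)\ge1-\eta.
\end{equation}

Given $\eta'>0$, start two edges of $\om^{\iota_i}$ at level $\tau_{i-1}$, at rescaled distance $\eta''$ on either side of $e_i$. By the strong Markov property and Proposition~\ref{fdd}, their rescaled gap converges to a non-negative martingale started at $2\eta''$. So if $\eta''$ is small, the gap stays below $\eta'$ up to level $\tau_k$ with probability at least $1-\eta'$. Up to level $\tau_i$ these are also edges of $\om$. Suppose that $\gamma$ is within $\eta''/2$ of $e_i$ at level $\tau_{i-1}$. By Lemma~\ref{sand}(iii) and (iv), both $\gamma$ and $e_i$ then stay between the two edges up to level $\tau_i$, with an error of at most $\La$. Hence they stay within $2\eta'$ of each other. Each switch adds at most $\delta$ to the distance, and the initial distance is $o(1)$ by Lemma~\ref{sand}(ii). Choosing the tolerances backwards from $i=k$ to $i=1$ proves (\ref{hop}).

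On $H$, we have $\eps^2\tau_i\to t_i$ for $0<i<k$, as $\eps\to0$ and then $\delta\to0$. By (\ref{hop}), almost surely on $H$ the compact set $\cN_*$ contains a path that agrees with $\pi$ up to time $M$. As $M$ can be increased, $\pi\in\cN_*$.

\vskip3mm
{\it The upper bound.} Let $(\iota_1,\iota_2)$ be $(+,-)$, $(+,+)$ or $(-,-)$. Let $K_\eps$ be the set of right-most paths of all $\om$ with $\om^{\iota_2}\subset\om\subset\om^{\iota_1}$. Its limit $K_*$ is $\cN_*$, $\Gamma^+_*$ or $\Gamma^-_*$, respectively. We show that no path of $K_*$ enters from outside a wedge whose left and right sides have signs $\iota_1$ and $\iota_2$.

It is enough to consider sides that start from two points of $\Q^2$ at the same time. Indeed, given a point of a general wedge $W$, choose two such points in $W$, slightly above it and on either side. By equicontinuity of the dual webs, the new wedge contains the given point. It lies in $W$ because dual paths of one type do not cross.

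So let $\hat e_1$ and $\hat e_2$ be chosen dual edges of $\om^{\iota_1}$ and $\om^{\iota_2}$ from a common level, whose limits form a wedge $W$ with bottom time $t_*$. We claim that on $\Omega_\eps\cap\hat\Omega_\eps$, if $\gamma\in K_\eps$ satisfies $\hat e_1(t)+2\La\le\gamma_t<\hat e_2(t)-\La$, then
\begin{equation}\label{between}
\hat e_1(n)-\La\le\gamma_n\le\hat e_2(n)+\La
\end{equation}
at all levels $n\le t$ of order $\eps^{-2}$ at which $\gamma$ is defined. For the first inequality, Lemma~\ref{sand}(iii) gives $\gamma_t\le r_t^{(\gamma_n,n)}[\om^{\iota_1}]$. By the reflection of Lemma~\ref{sand}(iv) and by (\ref{dual}),
$$\hat e_1(n)-\La\le\hat r_n^{(\hat e_1(t)+2\La,t)}[\om^{\iota_1}]\le\hat r^{(\gamma_t,t)}_n[\om^{\iota_1}]\le\gamma_n.$$
For the second, Lemma~\ref{sand}(iii) gives $r_t^{(\gamma_n-\La,n)}[\om^{\iota_2}]\le\gamma_t+\La<\hat e_2(t)$. By (\ref{dual}),
$$\gamma_n-\La<\hat r_n^{(\hat e_2(t),t)}[\om^{\iota_2}]\le\hat e_2(n).$$

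By (\ref{between}), a path of $K_*$ that visits $W$ lies between the two limiting dual paths at all earlier times. To enter from outside, it must therefore start before $t_*$. Fix $M,h>0$, and let $H'$ be the event that $t_*>-M$ and some path of $K_*$ starts before $t_*-2h$ and visits $W$. It remains to show that $\P(H')=0$.

For $\delta>0$, let $\tau$ be the highest level at which $\hat e_2-\hat e_1\le\delta/\eps$, or $-\lceil M/\eps^2\rceil$ if that is higher. Put
$$y=\hat e_1(\tau)-\La,\qquad g=\lceil2\delta/\eps\rceil,\qquad T=\lfloor h/(2\eps^2)\rfloor.$$
Let $H'_{\delta,\eps}$ be the event that some $\gamma\in K_\eps$ starts at or below level $\tau-2T$ and has $y\le\gamma_\tau<y+g-\La$. The pair $(y,\tau)$ is determined by the edges above level $\tau$. So by Lemma~\ref{block} and Proposition~\ref{coal}, for each $\eta>0$,
$$\limsup_{\eps\to0}\P(H'_{\delta,\eps})\le\eta+A(2\delta)^{1/2}\big((h/2)^{-1/4}+1\big).$$
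Hence this upper limit tends to $0$ with $\delta$.

On $H'$, let $t$ be a time at which the path in question is in $W$. If $\delta$ is small, depending on the sample, and then $\eps$ is small, we have $t_*-h<\eps^2\tau<t$. The approximating paths of $K_\eps$ then start below $\tau-2T$. If they satisfy (\ref{between}) at level $\tau$, then $H'_{\delta,\eps}$ occurs, since $3\La<\delta/\eps$. As the claim (\ref{between}) holds with probability tending to one, we obtain
$$\P(H')\le\liminf_{\delta\to0}\liminf_{\eps\to0}\P(H'_{\delta,\eps})=0.$$

\vskip3mm
{\it Conclusion.} Let $\cN'$ be the set of paths that enter from outside no wedge of $(\hat\cW^{\rm l},\hat\cW^{\rm r})$. We have proved that $\cN\subset\cN_*\subset\cN'$, and both $\cN$ and $\cN'$ are Brownian nets. Two nested random compact sets with the same law are almost surely equal, because their distances to each path in a countable dense set are ordered and have the same law. So $\cN_*=\cN$. In the same way $\Gamma^-_*=\cW^{\rm l}$ and $\Gamma^+_*=\cW^{\rm r}$, and the limit is $\cW$ when $p^\pm=p$. This identifies every subsequential limit, and proves both theorems. \QED

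{\it Proof of Corollary~\ref{points}.} For $s<t$, let $\Xi^s$ be the set of positions at time $t$ of the paths of $\cN$ that start at or before time $s$. By the wedge description, the restriction of a path of $\cN$ to a later starting time is again in $\cN$. So $\Xi^s$ is the branching-coalescing point set started from the whole line at time $s$. By \cite[Proposition 1.12]{SuS}, its intensity is the one in the corollary, with $t-s$ in place of $t$. The sets $\Xi^s$ increase with $s$ and the intensity is continuous, so $\Xi^0=\bigcup_{s<0}\Xi^s$ almost surely.

Take a coupling in which $\Theta_\eps\cN_\eps\to\cN$ almost surely. Every limit point of the sets in the corollary lies in $\Xi^0$. Every point of $\Xi^s$ with $s<0$ is a limit of points of these sets. Hence they converge to $\Xi^0$. \QED

\end{document}
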